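\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mon}{\mathsf{Mon}_\mu}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gd}{\mathsf{n}}
\newcommand{\er}{\mathsf{er}}
\newcommand{\size}[1]{\lVert #1\rVert}

\begin{document}

\title{Initiality Criteria for Typed Abstract Syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{initial semantics, typed abstract syntax, modules over monads, weak Vop\v{e}nka principle}

\begin{abstract}
Ahrens proved that a simply--typed signature made of \emph{classic} arities has an initial representation, in a category of monads over varying sets of sorts. We study the same category when the domains of the arities are arbitrary, subject only to a bound on their rank.

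For signatures that preserve intersections we give a necessary and sufficient condition: an initial representation exists if and only if some representation has injective constructors. The initial representations are exactly those with no junk and no confusion.

Our second criterion is by counting. If a signature grows more slowly than the powerset and preserves injections, then it has an initial representation, also in the presence of equations on types and terms. The hypothesis on injections can be dropped if and only if the size of the universe is a Woodin cardinal.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{Initial Semantics}, the syntax specified by a signature is the initial object of a category of representations. Ahrens \cite{Ahr12} introduced such a category for simply--typed languages in which the set of sorts may vary, so that translations between languages with different types are initial morphisms. His main theorem provides the initial object when all arities are \emph{classic}: each constructor takes a finite list of terms and binds finitely many variables in each.

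The notion of representation makes sense for far more general arities, but then an initial object need not exist. This paper is about deciding when it does. We explain the problem in Sec.~\ref{sec:informal}, review earlier work in Sec.~\ref{sec:related} and state our results in Sec.~\ref{sec:summary}.

\subsection{Natural Numbers, General Arities and Substitution}\label{sec:informal}

\subsubsection{Natural Numbers}
There are two classical ways to obtain the initial set with a constant and a unary operation. One can start from any example in which the operation is injective and misses the constant, and pass to its least subalgebra. Or one can count: the least subalgebra of every example is countable, so only a set of examples matters. We extend both arguments to typed syntax with binding.

\subsubsection{General Arities}
A parallel \texttt{reduce} operator should accept a binary operation only if that operation is associative. An infinitary logic forms a sentence from a set of sentences. In each case the possible arguments form a module over the monad of terms, but not a classic one. The second constructor, if it accepts all sets, has no initial representation, by Cantor's theorem. It is natural to ask whether this is the only kind of obstruction.

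\subsubsection{Substitution}
A general signature $\Sigma$ can be evaluated only on monads. Thus every stage of an inductive construction must be closed under substitution, and already contains terms of unbounded depth. Moreover, whether two argument tuples are equal in $\Sigma(P)$ may depend on equations between terms of $P$ that are larger than those arguments. So structural induction is not directly available.

\subsection{Related Work}\label{sec:related}

Modules over monads were brought to Initial Semantics by Hirschowitz and Maggesi \cite{HM10}, and extended to simple types by Zsid\'o \cite{Zsi10} and Ahrens \cite{Ahr12}. Ahrens, Lafont and Lamiaux \cite{ALL25} recover the category of \cite{Ahr12} as a Grothendieck construction, and relate finite to infinite contexts by a coreflection. Our Lem.~\ref{lem:basic} follows the same ideas.

Two kinds of sufficient conditions for initiality are known beyond classic arities. The first asks for an endofunctor with a strength that preserves suitable colimits \cite{FPT99,MU04,LA25}; equations are treated in \cite{FH10}. The second, due to Ahrens, Hirschowitz, Lafont and Maggesi, covers \emph{presentable} signatures, which are quotients of untyped classic ones \cite{AHLM21}, and classic signatures with elementary equations \cite{AHLM19}. The paper \cite{AHLM21} also proves a necessary condition, an analogue of Lambek's lemma, and deduces the powerset counterexample. Lamiaux and Ahrens \cite{LA25} point out that no criterion is known for a signature to have an initial model.

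For an \emph{endofunctor} preserving monomorphisms, the converse of Lambek's lemma is the theorem of Trnkov\'a, Ad\'amek, Koubek and Reiterman \cite{TAKR75}; see also \cite{AMM21}. It does not apply to signatures, since $\Id+\Sigma(P)$ has no evident monad structure unless $P$ is already a representation. We do borrow from it the use of a least fixed point on subobjects. The slogan ``no junk, no confusion'' is from Burstall and Goguen \cite{BG82}.

Our counting argument adapts the use of almost disjoint families in the theory of set functors \cite{Kou71,Ada21}. Ad\'amek and Trnkov\'a \cite{AT11} showed that endofunctors of graphs can have initial algebras not reached by iteration, and Sec.~\ref{sec:woodin} is in the spirit of such examples. The weak Vop\v{e}nka principle arose in the study of reflective subcategories \cite{ART88}. Its equivalence with a large cardinal property is due to Wilson \cite{Wil22}.

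\subsection{Summary of the Paper}\label{sec:summary}

We consider all typed signatures of bounded rank, and prove the following.
\begin{enumerate}[(1)]
\item If $\Sigma$ preserves intersections, then it has an initial representation if and only if it has a representation, over the initial sorts and of the same rank, with injective constructors (Thm.~\ref{thm:fix}). This is the converse of the Lambek lemma of \cite{AHLM21}, and supplies the missing criterion for this class. No strength, presentation or preservation of colimits is assumed.
\item If $\Sigma$ grows subexponentially and preserves injections, then it has an initial representation, also modulo any class of equations (Thm.~\ref{thm:growth}). The growth bound cannot be relaxed to include the exponential (Ex.~\ref{ex:cantor}).
\item The hypothesis on injections in (2) can be removed exactly when the size of the universe is a Woodin cardinal (Cor.~\ref{cor:woodin}). Otherwise there is a counterexample that is finitary and never increases size.
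\end{enumerate}
The main theorem of \cite{Ahr12}, and the existence of initial models in \cite{AHLM19,AHLM21}, are instances of the easiest case of Thm.~\ref{thm:growth}. Unlike the results based on strength, ours are non--constructive and concern only monads on families of sets.

\subsection{Synopsis}

The second section collects facts on monads and introduces guards. The third defines signatures and representations and proves the two initiality theorems. The fourth gives examples, the fifth shows that the large cardinal is necessary, and the last lists what remains open.

\section{Monads \& Modules}

We work in ZFC with a fixed inaccessible cardinal $\delta$. The elements of $V_\delta$ are called \emph{small}, and $\Set$ is the category of small sets. Signatures and sets of sorts are indexed by small sets.

\subsection{Definitions}

Let $T$ be a set of sorts. A \emph{context} is an object $X$ of $\Set^T$, and $|X|:=\sum_t|X_t|$. We omit sorts from the notation where possible.

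A monad $P$ on $\Set^T$ has variables $\eta(x)\in P(X)$ and a substitution $p[\sigma]\in P(Y)$, for $p\in P(X)$ and $\sigma:X\to P(Y)$. A \emph{$P$--module} is an endofunctor $D$ of $\Set^T$ with a unital and associative substitution $d[\sigma]\in D(Y)$, for $d\in D(X)$ and $\sigma:X\to P(Y)$, that extends renaming. Module morphisms commute with substitution. For an endofunctor $\Phi$, the composite $\Phi P$ is the free module: module morphisms $\Phi P\to P$ correspond to natural transformations $\Phi\to P$.

\begin{defi}[Retyping]
For $g:T\to T'$, let $g_!$ be the left adjoint of reindexing $g^*:\Set^{T'}\to\Set^T$. A monad $R$ on $\Set^{T'}$ yields a monad $g^\bullet R:=g^*Rg_!$ on $\Set^T$. A \emph{monad morphism $P\to R$ over $g$} is a monad morphism $P\to g^\bullet R$. It has components $P(X)_t\to R(g_!X)_{g(t)}$.
\end{defi}

These are the adjuncts of the colax morphisms of \cite{Ahr12}. We suppress the canonical isomorphisms $g'_!g_!\cong(g'g)_!$.

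\subsection{Rank and Size}

Let $\mu$ be an infinite regular cardinal with $|T|<\mu<\delta$.

\begin{defi}[Rank, Size]
An endofunctor $D$ of $\Set^T$ has \emph{rank $\mu$} if each element of $D(X)$ comes from $D(Y)$ for some $Y\subseteq X$ with $|Y|<\mu$. Its \emph{size} is $\size{D}:=\sum_X|D(X)|$, where $X$ ranges over representatives of the contexts with $|X|<\mu$.
\end{defi}

Since $|T|<\mu$, one can choose $Y$ to inhabit the same sorts as $X$, and then the inclusion splits. It follows that a functor of rank $\mu$ is the left Kan extension of its restriction to contexts of size $<\mu$, and that its subfunctors have rank $\mu$. In any monad $R$, the elements that come from such contexts form the largest submonad $R_\mu$ of rank $\mu$.

The category $\Mon$ of monads of rank $\mu$ is thus equivalent to the variety of \emph{clones}. These are many--sorted algebras with carriers $P(X)_t$ for $|X|<\mu$, whose operations are variables and substitution and have arity $<\mu$. In particular $\Mon$ is locally $\mu$--presentable, and its limits and $\mu$--directed colimits are computed on these carriers. If $\nu>\mu$ is a strong limit cardinal with $\cf\nu\geq\mu$, then $\nu^{<\mu}=\nu$, so a clone with at most $\nu$ generators has size at most $\nu$.

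\subsection{Guards}

For $N\in\Mon$, let $N^\flat$ be obtained by freely adding a unary operation $\gd$, the \emph{guard}, on each sort. That is, $N^\flat$ is the coproduct of $N$ with the free monad on the identity functor. For a functor $A$ of rank $\mu$, write $X^A=X+A(X^A)$ for the initial algebra of $X+A(-)$. By the description of such coproducts due to Hyland, Plotkin and Power \cite{HPP06},
\[ N^\flat(X)=N(X^N) . \]
Here the coprojection $j:N\to N^\flat$ is induced by $X\subseteq X^N$, and $\gd(q)$ is the element $q\in N(X^N)$ regarded as a variable in $X^N$.

The monad $N^\flat$ has rank $\mu$ and is functorial in $N$. Interpreting $\gd$ as the identity gives a morphism $\er:N^\flat\to N$ with $\er\circ j=\mathrm{id}$. We write $d[\gd]$ for the result of the substitution $x\mapsto\gd(x)$.

\begin{defi}
Let $A\subseteq N$ be a subfunctor containing the variables.
\begin{itemize}
\item $A^\flat(X)$ is the image of the canonical map $A(X^A)\to N(X^N)$.
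\item The \emph{stabilizer} $\St(A)(Z)$ consists of those $p\in N(Z)$ such that $p[\sigma]\in A(X)$ for all $X$ and all $\sigma:Z\to A(X)$.
\end{itemize}
\end{defi}

Then $A^\flat$ is a subfunctor of $N^\flat$ containing the variables, and it grows with $A$. By associativity of substitution $\St(A)$ is a submonad of $N$, and taking $\sigma=\eta$ shows $\St(A)\subseteq A$.

The purpose of guards is to place the elements of $A$ inside a monad without creating new equations between them.

\begin{lem}\label{lem:guard}
Let $A\subseteq N$ be as above.
\begin{enumerate}[(1)]
\item $\St(A^\flat)$ contains $j(\St(A))$, and contains $j(a)[\gd]$ for every $a\in A$.
\item If a morphism $f:N\to M$ of $\Mon$ is injective on $A$, then $f^\flat$ is injective on $A^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $\sigma:Z\to A^\flat(X)$, lift it to $\sigma':Z\to A(X^A)$. For $p\in\St(A)(Z)$, the element $j(p)[\sigma]$ is the image of $p[\sigma']\in A(X^A)$. For $a\in A(Z)$, the element $j(a)[\gd][\sigma]$ is the image of the renaming of $a$ along $Z\to A(X^A)\subseteq X^A$.

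(2) First let $X\subseteq Y\subseteq X^M$. There is a map $X^M\to M(X^M)\xrightarrow{\er}M(X)\to M(Y)$. Redefining it to be $\eta$ on $Y$, we get a substitution that retracts $M(X^M)$ onto $M(Y)$. So $M(Y)\to M(X^M)$ is injective.

Now $X^A$ is the colimit of the chain given by $Y_0=X$, $Y_{\xi+1}=X+A(Y_\xi)$ and colimits at limit stages. By induction, the maps $Y_\xi\to X^M$ induced by $f$ are injective. Indeed, limit stages are clear, and at a successor stage both maps in $A(Y_\xi)\to M(Y_\xi)\to M(X^M)$ are injective. In the same way $A(X^A)\to M(X^A)\to M(X^M)$ is injective. This composite is the surjection onto $A^\flat(X)$ followed by $f^\flat$.
\end{proof}

\section{Signatures \& Representations}

\subsection{Signatures for Types}

A \emph{type signature} $S$ is an algebraic signature, possibly with equations. Its representations in sets form a category with an initial object $\hat S$, and we use nothing else about them.

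An \emph{$S$--monad} is a representation $T$ of $S$ together with a monad on $\Set^T$. A morphism of $S$--monads is a morphism $g$ of type representations together with a monad morphism over $g$. From now on $\mu>|\hat S|$, and $\Mon$ refers to monads on $\Set^{\hat S}$.

\subsection{Signatures for Terms}

\begin{defi}[Typed Signature]
A \emph{term signature} $\Sigma$ over $S$ assigns a $P$--module $\Sigma(P)$ to each $S$--monad $P$. To each morphism $f:P\to R$ over $g$ it assigns, functorially, maps
\[ \Sigma(f):\Sigma(P)(X)_t\to\Sigma(R)(g_!X)_{g(t)} \]
that commute with substitution. We call $(S,\Sigma)$ a \emph{typed signature}.
\end{defi}

\begin{exa}[Arities]\label{ex:arities}
Consider a family of arities $\mathrm{dom}(\alpha)\to[\Theta]_{\tau_\alpha}$ in the sense of \cite{Ahr12}, of degrees $n_\alpha$, but allow each domain to be an arbitrary half--arity. It defines the term signature
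\[ \Sigma(P)(X)_t:=\coprod_\alpha\ \coprod_{\mathbf t\in T^{n_\alpha},\ \tau_\alpha(\mathbf t)=t}\mathrm{dom}(\alpha,P)(X,\mathbf t) . \]
A half--arity is \emph{classic} if it is a finite product of factors $P(X+\Delta)_u$, where the sort $u$ and the sorts of the finite context $\Delta$ are type expressions in $\mathbf t$.
\end{exa}

\begin{exa}[Free Modules]\label{ex:free}
Let $\Phi$ be a functor from monads on $\Set^{\hat S}$ to endofunctors of $\Set^{\hat S}$. For an $S$--monad $R$ over $T$, with initial map $g:\hat S\to T$, put $\Sigma_\Phi(R):=g_!\,\Phi(g^\bullet R)\,g^*R$. Over $\hat S$ this is the free module $\Phi(P)P$.
\end{exa}

\begin{defi}\label{def:props}
The signature $\Sigma$ has \emph{rank $\mu$} if $\Sigma(P)$ has rank $\mu$ for all $P\in\Mon$. In the following clauses $P$ ranges over $\Mon$. A signature of rank $\mu$
\begin{itemize}
\item \emph{preserves injections} if $\Sigma(Q)\to\Sigma(P)$ is injective for all submonads $Q\subseteq P$;
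\item \emph{preserves intersections} if it preserves injections and $\Sigma(Q\cap Q')=\Sigma(Q)\cap\Sigma(Q')$ inside $\Sigma(P)$, for all submonads $Q,Q'\subseteq P$;
\item is \emph{bounded} if, for some $\kappa<\delta$, each element of each $\Sigma(P)$ comes from $\Sigma(Q)$ for a submonad $Q\subseteq P$ with $\size Q<\kappa$.
\end{itemize}
\end{defi}

\begin{defi}[Subexponential Signature]
Let $\Sigma$ have rank $\mu$. A strong limit cardinal $\nu$ with $\mu<\nu<\delta$ and $\cf\nu\geq\mu$ is \emph{tame} if
\[ \size P\leq\nu\quad\text{implies}\quad\size{\Sigma(P)}<2^\nu\qquad(P\in\Mon) . \]
We call $\Sigma$ \emph{subexponential} if, for a stationary set of $\lambda<\delta$, there is a tame $\nu\geq\lambda$ with $\cf\nu=\cf\lambda$.
\end{defi}

\begin{rem}\label{rem:subexp}
It suffices that there are arbitrarily large tame cardinals of one fixed cofinality. In particular it suffices that
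\[ \size{\Sigma(P)}<2^{\size P}\quad\text{for all $P\in\Mon$ of sufficiently large size.} \]
Bounded signatures are subexponential. Indeed, they satisfy $\size{\Sigma(P)}\leq c\cdot\size P^{<\kappa}$ for a constant $c<\delta$, so all large strong limit cardinals of cofinality at least $\kappa+\mu$ are tame.
\end{rem}

\subsection{Representations}

\begin{defi}[Representation]
A \emph{representation} of $(S,\Sigma)$ is an $S$--monad $P$ with a module morphism $r:\Sigma(P)\to P$. A \emph{morphism} is a morphism $f$ of $S$--monads with $f\circ r=r\circ\Sigma(f)$. A representation is \emph{basic} if its sorts are $\hat S$ and its monad has rank $\mu$.
\end{defi}

For the signatures of Ex.~\ref{ex:arities} with classic domains, this is the category of \cite{Ahr12}. \emph{Initial} always refers to this category or to one of the following full subcategories, with arbitrary sorts and monads of arbitrary rank.

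\begin{defi}[Prevariety]
A family of morphisms $f_i:P\to R_i$ is \emph{separating} if it is jointly injective on each set $P(X)_t$. A \emph{prevariety} is a class $\E$ of representations that contains the domain of every separating family with codomains in $\E$.
\end{defi}

\begin{exa}[Equations]\label{ex:equations}
An \emph{equation} is a pair of natural maps $u,v:D\to C$ between module--valued functors on representations, where $C$ is classic and $D$ is arbitrary. The $\beta$ and $\eta$ rules are examples. If $(f_i)$ is separating, then the maps $C(f_i)$ are jointly injective. So $u=v$ holds in $P$ if it holds in all $R_i$. Hence any class of equations defines a prevariety.
\end{exa}

\begin{lem}\label{lem:basic}
Let $\Sigma$ have rank $\mu$ and let $\E$ be a prevariety. The category $\E_\mu$ of basic representations in $\E$ is coreflective in $\E$. Hence an initial object of $\E_\mu$ is initial in $\E$, and an initial object of $\E$ is isomorphic to a basic one.
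\end{lem}

\begin{proof}
Let $R\in\E$ have sorts $T$, with initial map $g:\hat S\to T$. Put $R':=(g^\bullet R)_\mu$, and let $c:R'\to R$ be the inclusion, viewed as a morphism over $g$. The map $r\circ\Sigma(c):\Sigma(R')\to g^\bullet R$ lands in $R'$, since its domain has rank $\mu$. So $R'$ is a representation, and it lies in $\E$ because $c$ is separating.

A morphism from a basic representation to $R$ lies over $g$, and factors uniquely through $c$ as a monad morphism. The factor is a morphism of representations because $c$ is injective. This proves coreflectivity, so the inclusion preserves initial objects. If $R$ is initial, then $c$ has a section $i$, and $cic=c$ gives $ic=\mathrm{id}$.
\end{proof}

A \emph{subrepresentation} of a basic representation $P$ is a submonad $Q$ such that $\Sigma(Q)\to\Sigma(P)\to P$ lands in $Q$. Intersections of subrepresentations and equalizers of morphisms are subrepresentations. Products of basic representations are formed in $\Mon$, with structure map $\langle r\circ\Sigma(\pi_i)\rangle_i$. A prevariety is closed under all these constructions.

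\begin{defi}[Junk, Confusion]
A basic representation $P$ has \emph{no junk} if it has no proper subrepresentation. It has \emph{no confusion} if $[\eta,r]:\Id+\Sigma(P)\to P$ is injective.
\end{defi}

\begin{rem}\label{rem:weak}
The least subrepresentation of $P$ has no junk. A representation without junk has at most one morphism to any basic representation, as one sees by taking equalizers. So if some $P\in\E_\mu$ has a morphism to every member of $\E_\mu$, then its least subrepresentation is initial in $\E$.
\end{rem}

\subsection{Initiality}

\begin{thm}\label{thm:fix}
Let $(S,\Sigma)$ be a typed signature of rank $\mu$ that preserves intersections.
\begin{enumerate}[(a)]
\item A basic representation is initial if and only if it has no junk and no confusion.
\item The category of representations of $(S,\Sigma)$ has an initial object if and only if some basic representation has no confusion.
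\end{enumerate}
\end{thm}

\begin{proof}
Step (1) shows necessity. Steps (2)--(4) show that a morphism $f:N\to M$ of basic representations is injective if $N$ has no junk and $M$ has no confusion. Step (5) concludes.

\smallskip\noindent
(1) \emph{An initial representation $M$ has no junk and no confusion.} This step is the argument of \cite{AHLM21} and does not use intersections. The inclusion of any subrepresentation has a section, so there is no junk.

Let $M^\sharp:=\Id+\Sigma(M)$ and $\epsilon:=[\eta,r]:M^\sharp\to M$. Define substitution in $M^\sharp$ by $x[\sigma]:=\sigma(x)$ on the left summand and $s[\sigma]:=s[\epsilon\sigma]$ on the right one. With the structure map $\mathsf{inr}\circ\Sigma(\epsilon)$, this is a representation and $\epsilon$ is a morphism. The initial morphism $i:M\to M^\sharp$ satisfies $\epsilon i=\mathrm{id}$. Also $i\epsilon$ fixes variables, and
\[ i\epsilon(\mathsf{inr}\,s)=i(r(s))=\mathsf{inr}\,\Sigma(\epsilon i)(s)=\mathsf{inr}\,s . \]
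So $\epsilon$ is invertible.

\smallskip\noindent
(2) \emph{Arguments built from a subfunctor.} For $s\in\Sigma(N)(X)$ put
\[ s^\flat:=\Sigma(j)(s)[\gd]\in\Sigma(N^\flat)(X) . \]
Then $\Sigma(\er)(s^\flat)=s$ and $\Sigma(f^\flat)(s^\flat)=(\Sigma(f)s)^\flat$.

Let $A\subseteq N$ be a subfunctor containing the variables. Let $\Sigma\langle A\rangle$ consist of those $s$ such that $s^\flat\in\Sigma(Q)$ for some submonad $Q$ of $N^\flat$ with $Q\subseteq A^\flat$. This is a subfunctor of $\Sigma(N)$, and it grows with $A$. We claim:
\begin{center}
if $f$ is injective on $A$, then $\Sigma(f)$ is injective on $\Sigma\langle A\rangle$.
\end{center}
Let $s,s'\in\Sigma\langle A\rangle$ be witnessed by $Q,Q'$, and suppose $\Sigma(f)s=\Sigma(f)s'$. By Lem.~\ref{lem:guard}(2), $f^\flat$ is injective on $Q\cup Q'$. Hence it maps $Q$, $Q'$ and $Q\cap Q'$ isomorphically onto $f^\flat Q$, $f^\flat Q'$ and $f^\flat Q\cap f^\flat Q'$.

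The element $\Sigma(f^\flat)s^\flat=\Sigma(f^\flat)s'^\flat$ lies in both $\Sigma(f^\flat Q)$ and $\Sigma(f^\flat Q')$. Since $\Sigma$ preserves intersections, it equals $\Sigma(f^\flat)u$ for some $u\in\Sigma(Q\cap Q')$. But $\Sigma(f^\flat)$ is injective on $\Sigma(Q)$ and on $\Sigma(Q')$, so $s^\flat=u=s'^\flat$. Applying $\Sigma(\er)$ gives $s=s'$.

\smallskip\noindent
(3) \emph{A least fixed point.} Define an increasing chain of subfunctors of $N$ by
\[ A_0:=\eta(\Id),\qquad A_{\xi+1}:=\eta(\Id)\cup r(\Sigma\langle A_\xi\rangle), \]
with unions at limit stages. As $N$ has only a small set of subfunctors, the chain stabilizes at some $A$.

By induction, $f$ is injective on each $A_\xi$. Indeed, $f(\eta x)=\eta x$ and $f(r(s))=r(\Sigma(f)s)$, and $M$ has no confusion. So two elements of $A_{\xi+1}$ with the same image are either the same variable, or of the form $r(s),r(s')$ with $s,s'\in\Sigma\langle A_\xi\rangle$ and $\Sigma(f)s=\Sigma(f)s'$. In the second case $s=s'$ by Step (2).

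\smallskip\noindent
(4) \emph{The fixed point is all of $N$.} We show that $H:=\St(A)$ is a subrepresentation. Let $s\in\Sigma(H)(Z)$ and $\sigma:Z\to A(X)$. Then
\[ (s[\sigma])^\flat=\Sigma(j)(s)\bigl[z\mapsto j(\sigma z)[\gd]\bigr] . \]
By Lem.~\ref{lem:guard}(1), the submonad $Q:=\St(A^\flat)$ contains $j(H)$ and all $j(\sigma z)[\gd]$. Therefore $(s[\sigma])^\flat\in\Sigma(Q)$. Since $Q\subseteq A^\flat$, we get $s[\sigma]\in\Sigma\langle A\rangle$, and so
\[ r(s)[\sigma]=r(s[\sigma])\in A . \]
As $\sigma$ was arbitrary, $r(s)\in H$. Now $N$ has no junk, so $N=H\subseteq A$, and $f$ is injective.

\smallskip\noindent
(5) \emph{Conclusion.} Let $M$ have no junk and no confusion, and let $R$ be basic. Let $N$ be the least subrepresentation of $M\times R$. The projection $N\to M$ is injective, so it identifies $N$ with a subrepresentation of $M$, which must be $M$. The other projection gives a morphism $M\to R$. By Rem.~\ref{rem:weak}, $M$ is initial. This proves (a).

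If $M$ has no confusion, then neither does its least subrepresentation, because $\Sigma$ preserves injections. Together with Lem.~\ref{lem:basic}, this shows that (a) implies (b).
\end{proof}

For the second theorem we quote two results. A graph is a set with a binary relation.

\begin{thm}[{\cite{Wil22}}]\label{thm:wilson}
For an inaccessible cardinal $\delta$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\delta$ is a Woodin cardinal.
\item There is no sequence $(G_\alpha)_{\alpha<\delta}$ of small graphs with a homomorphism $G_\beta\to G_\alpha$ whenever $\alpha\leq\beta$, and no homomorphism $G_\alpha\to G_\beta$ whenever $\alpha<\beta$.
\item There is no such sequence in which the homomorphisms $G_\beta\to G_\alpha$, for $\alpha\leq\beta$, are unique.
\end{enumerate}
\end{thm}

Every locally presentable category embeds fully into the category of graphs \cite[Thm.~2.65]{AR94}. So if $\delta$ is Woodin, then (ii) holds in each such category.

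\begin{thm}\label{thm:growth}
Let $(S,\Sigma)$ be a subexponential typed signature of rank $\mu$. Suppose that
\begin{enumerate}[(a)]
\item $\Sigma$ is bounded, or
\item $\Sigma$ preserves injections, or
\item $\delta$ is a Woodin cardinal.
\end{enumerate}
Then every prevariety $\E$ of representations of $(S,\Sigma)$ has an initial object. In particular the category of all representations has one.
\end{thm}

\begin{proof}
Step (1) builds a chain of candidates and settles case (a), which is the usual solution set argument. Step (2) bounds the number of arguments with a given support. Step (3) shows by counting that at suitable stages all arguments have smaller support. Throughout, we regard monads as clones, so all contexts have size $<\mu$.

\smallskip\noindent
(1) \emph{The chain.} Let $(R_\xi)_{\xi<\delta}$ list the objects of $\E_\mu$ up to isomorphism, with repetitions allowed. Put $B_\beta:=\prod_{\xi<\beta}R_\xi$ for $\beta<\delta$. Let $L:=\prod_{\xi<\delta}R_\xi$, a clone with large carriers, with projections $p_\beta:L\to B_\beta$.

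For a small subclone $P\subseteq L$, define $\rho:\Sigma(P)\to L$ by
\[ p_\beta(\rho(s))=r(\Sigma(p_\beta)s)\qquad(\beta<\delta), \]
where $p_\beta$ is restricted to $P$. This commutes with substitution and with inclusions of small subclones.

Suppose that $\rho(\Sigma(P))\subseteq P$. Then $P$ is a representation with a separating family of morphisms to the $R_\xi$. So $P\in\E_\mu$, and Rem.~\ref{rem:weak} finishes the proof. We look for such a $P$ in the chain of small clones
\[ L_\alpha:=\text{the subclone generated by }\bigcup_{\alpha'<\alpha}\bigl(L_{\alpha'}\cup\rho(\Sigma(L_{\alpha'}))\bigr)\qquad(\alpha<\delta). \]
If $\cf\lambda\geq\mu$, then $L_\lambda$ is the union, and the colimit, of the earlier stages.

In case (a), take a regular $\lambda\geq\kappa+\mu$, with $\kappa$ as in Def.~\ref{def:props}. Each element of $\Sigma(L_\lambda)$ then comes from some $\Sigma(L_\alpha)$ with $\alpha<\lambda$, so $P=L_\lambda$ works. From now on assume (b) or (c).

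\smallskip\noindent
(2) \emph{Supports.} For $\alpha\leq\lambda$, say that $s\in\Sigma(L_\lambda)$ is \emph{supported by $L_\alpha$} if $\Sigma(u)s=\Sigma(v)s$ for all morphisms $u,v:L_\lambda\to C$ of $\Mon$ that agree on $L_\alpha$. We claim that for each $\alpha$ there is $\alpha^*<\delta$ such that $\rho(s)\in L_{\alpha^*}$ for all $\lambda\geq\alpha$ and all such $s$.

Fix $\alpha$. Via the $p_\beta$, the $B_\beta$ form an inverse sequence in the coslice $\mathcal K:=L_\alpha/\Mon$, which is locally $\mu$--presentable. We first find $\beta<\delta$ such that for each $\gamma\geq\beta$ there are morphisms in $\mathcal K$
\begin{equation}\label{eq:cospan}
B_\beta\xrightarrow{\ h\ }C\xleftarrow{\ m\ }B_\gamma\qquad\text{with $\Sigma(m)$ injective.}
\end{equation}

In case (c), some $B_\beta$ has a morphism in $\mathcal K$ to every $B_\gamma$. Otherwise we could recursively choose a subsequence of length $\delta$ with no forward morphisms, contradicting Thm.~\ref{thm:wilson}(ii). So we take $m=\mathrm{id}$.

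In case (b) we use a purity argument. The $\mu$--presentable objects of $\mathcal K$ form a small set up to isomorphism. The set of those that map to $B_\beta$ shrinks as $\beta$ grows, so it is constant from some $\beta$ on. Write this $B_\beta$ as a $\mu$--directed colimit of $\mu$--presentable objects $K_i$. For $\gamma\geq\beta$, let $C:=B_\gamma+B_\beta$ in $\mathcal K$, with coprojections $m$ and $h$. Each $K_i$ maps to $B_\gamma$, so each $B_\gamma\to B_\gamma+K_i$ has a retraction. Their $\mu$--directed colimit $m$ is therefore injective, and so is $\Sigma(m)$.

Now let $s\in\Sigma(L_\lambda)$ be supported by $L_\alpha$. In \eqref{eq:cospan}, $hp_\beta$ and $mp_\gamma$ agree on $L_\alpha$. Hence
\[ \Sigma(m)\Sigma(p_\gamma)s=\Sigma(h)\Sigma(p_\beta)s . \]
So $\Sigma(p_\beta)s$ determines every $\Sigma(p_\gamma)s$, and thus $\rho(s)$, independently of $\lambda$. There are therefore at most $\size{\Sigma(B_\beta)}<\delta$ such elements $\rho(s)$. Each lies in some stage of the chain, and $\delta$ is regular. This proves the claim.

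\smallskip\noindent
(3) \emph{Counting.} The limit ordinals $\lambda$ such that $\alpha^*<\lambda$ and $\size{L_\alpha}<\lambda$ for all $\alpha<\lambda$ form a closed unbounded subset of $\delta$. Choose such a $\lambda$ for which there is a tame $\nu\geq\lambda$ with $\cf\nu=\cf\lambda=:\kappa$. Then $\kappa\geq\mu$. As $\nu$ is a strong limit, $\nu^{<\kappa}=\nu$ and $\nu^\kappa=2^\nu$. Let $(\alpha_i)_{i<\kappa}$ be increasing and cofinal in $\lambda$.

Consider the tree of all sequences $w$ of elements of $\nu$ of length $\ell(w)<\kappa$. Let $Y$ be the colimit in $\Mon$ of the diagram $w\mapsto L_{\alpha_{\ell(w)}}$, whose arrows are inclusions. This clone has at most $\nu$ generators. So $\size Y\leq\nu$, and hence $\size{\Sigma(Y)}<2^\nu$.

Each of the $2^\nu$ branches $b:\kappa\to\nu$ induces a morphism $f_b:L_\lambda\to Y$. Given $s\in\Sigma(L_\lambda)$, there are thus distinct branches $b,c$ with $\Sigma(f_b)s=\Sigma(f_c)s$. Let $i$ be least with $b(i)\neq c(i)$. We show that $s$ is supported by $L_{\alpha_i}$.

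Let $u,v:L_\lambda\to C$ agree on $L_{\alpha_i}$. Use $v$ at the nodes that extend $c{\restriction}(i+1)$, and $u$ at all other nodes. This is a cocone, because a node of the second kind that precedes one of the first kind has length at most $i$. The induced morphism $k:Y\to C$ satisfies $kf_b=u$ and $kf_c=v$. Hence $\Sigma(u)s=\Sigma(v)s$.

By Step (2), $\rho(s)\in L_{\alpha_i^*}\subseteq L_\lambda$. So $P=L_\lambda$ is as required in Step (1).
\end{proof}

\section{Languages and Translations}

\subsection{Signatures with an Initial Representation}

\begin{exa}[Classic and Presentable Signatures]
Classic signatures have rank $\mu$ for every $\mu>|\hat S|$. They are bounded, since a finite tuple of terms lies in a finitely generated submonad. Both properties pass to quotients. With Ex.~\ref{ex:equations}, Thm.~\ref{thm:growth}(a) thus gives the main theorem of \cite{Ahr12} and the initial models of \cite{AHLM19,AHLM21}, now over varying sorts and with equations on types.
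\end{exa}

\begin{exa}[Constrained Arguments]
Let $\mathrm{Assoc}_t(P)(X)$ consist of those $b\in P(X+\{x,y:t\})_t$ that satisfy $b(b(x,y),z)=b(x,b(y,z))$. Extend a typed lambda calculus with list types by the arity
\[ \mathtt{reduce}:\mathrm{Assoc}_t\times[\Theta]_{\mathrm{list}\,t}\to[\Theta]_t \]
of degree one. The half--arity $\mathrm{Assoc}_t$ is not a quotient of a classic one, because it does not preserve surjections. Indeed, under the map from binary trees to nonempty words, the word $xy$ has no associative preimage.

The signature is bounded and preserves intersections, so both theorems apply. If we impose $\beta$ and $\eta$, we obtain a language in which \texttt{reduce} accepts exactly the terms that are associative modulo the equations of that same language. A representation in a language with other types then determines a unique translation, compatible with typing and substitution.
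\end{exa}

\begin{exa}[Infinitary Constructors]
Let $F$ be any set functor preserving injections and binary intersections. To a countable one--sorted classic signature, add an arity whose domain is the constant module $F(P(\emptyset))$. It forms a closed term from an $F$--shaped collection of closed terms. This signature preserves intersections, but need not be bounded or subexponential.

Suppose that $|FY|\leq|Y|$ for one infinite set $Y$. Let $M$ be the classic syntax with $Y$ as a set of additional constants. Then $|M(\emptyset)|=|Y|$, and an injection $F(M(\emptyset))\to Y$ makes $M$ a representation without confusion. By Thm.~\ref{thm:fix} an initial representation exists, however fast $F$ grows above $|Y|$.
\end{exa}

\subsection{Some Remarks on the Hypotheses}

Both examples below are instances of Ex.~\ref{ex:free} in which each $\Phi(P)$ is a constant functor. They have rank $\omega$. We write $\mathcal P$ for the covariant powerset functor.

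\begin{exa}[The Growth Bound]\label{ex:cantor}
Take one sort and $\Phi(P):=\mathcal P(P(\emptyset))$, a finitary variant of the counterexample in \cite{AHLM21}. This signature preserves intersections and satisfies $\size{\Sigma(P)}\leq2^{\size P}$. By Cantor's theorem every basic representation has confusion, so none is initial. Thus the strict inequality in the definition of a tame cardinal is needed.
\end{exa}

\begin{exa}[Fixed Points do not Always Suffice]\label{ex:nofix}
Take two sorts $a,b$. Let $\Phi(P):=(1,1)$ if $P(\emptyset)_b\neq\emptyset$, and $\Phi(P):=(\mathcal P(P(\emptyset)_a),\emptyset)$ otherwise. The monad $X\mapsto(X_a+1,X_b+1)$ is a representation without confusion.

The monad $X\mapsto(X_a+1,X_b)$ is also a representation. So an initial representation $I$ would have no closed term of sort $b$. Step (1) of the proof of Thm.~\ref{thm:fix} would then give an injection $\mathcal P(I(\emptyset)_a)\to I(\emptyset)_a$. Hence Thm.~\ref{thm:fix}(b) fails if the preservation hypothesis is omitted.
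\end{exa}

\section{A Slowly Growing Signature without Syntax}\label{sec:woodin}

We now show that hypothesis (c) of Thm.~\ref{thm:growth} is necessary. We first construct an endofunctor, and then turn it into a signature. A \emph{structure} is a set with four binary relations, and a homomorphism is a map preserving them. We write $X\to Y$ also to say that a homomorphism exists.

\subsection{An Endofunctor}

\begin{lem}\label{lem:endo}
Suppose that $\delta$ is not Woodin. Then there is an endofunctor $F$ on small structures, with $|FX|\leq|X|+\aleph_0$ for all $X$, such that no $F$--algebra has a homomorphism of structures to every $F$--algebra.
\end{lem}

\begin{proof}
We build a large structure $W$ with small quotients $Q_\beta$, show that homomorphisms from $W$ to these quotients are almost rigid, define $F$, and bound its growth.

\smallskip\noindent
(1) \emph{The structures.} Let $(G_\alpha)_{\alpha<\delta}$ be a sequence of the kind excluded in Thm.~\ref{thm:wilson}(iii). Its graphs are nonempty and, by uniqueness, form an inverse system. For $i<\delta$ put $H_i:=\lim_{j<i}G_{j+1}$, with restriction maps $p_{ij}:H_i\to H_j$ for $j\leq i$.

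Then $H_0$ has one vertex, and $H_{j+1}\cong G_{j+1}$ has no endomorphism but the identity. We have $G_i\to H_i$, so $H_i$ is nonempty. For $j<i$ there is no homomorphism $H_j\to H_i$, since it would give $G_j\to H_j\to H_i\to G_{j+1}$.

Let $W$ be the disjoint union of the \emph{levels} $H_i$, with the following relations:
\begin{itemize}
\item $\mathsf{edge}$ is the union of the edge relations of the levels;
\item $\prec$ is the union of strict well--orders, one chosen on each level;
\item $\mathsf{next}(x,y)$ holds if $x\in H_i$ and $y\in H_{i+1}$ for some $i$;
\item $\mathsf{proj}(x,y)$ holds if $x\in H_i$ and $y=p_{ij}(x)$ for some $j<i$.
\end{itemize}
Order $W$ first by level and then by $\prec$. This is a well--order of type $\delta$. For $\lambda\leq\delta$, let $W_\lambda$ be the substructure on the first $\lambda$ elements.

For a limit ordinal $0<\beta<\delta$, let $Q_\beta$ be the union of the levels $j\leq\beta$. Let $\pi_\beta:W\to Q_\beta$ be the identity below level $\beta$, and $p_{i\beta}$ on each level $i\geq\beta$. Give $Q_\beta$ the images of the four relations. Then in $Q_\beta$:
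\begin{itemize}
\item $\mathsf{edge}$ and $\prec$ never connect different levels;
\item on each level $j\leq\beta$, $\mathsf{edge}$ is the edge relation of $H_j$, and for $j<\beta$ the relation $\prec$ is the chosen well--order;
\item if $\mathsf{next}(x,y)$ and $x$ has level $j<\beta$, then $y$ has level $j+1$;
\item if $\mathsf{proj}(x,y)$ and $y$ has level $j<\beta$, then $x$ has level greater than $j$, and $y$ is its restriction.
\end{itemize}

\smallskip\noindent
(2) \emph{Rigidity.} Let $h:W_\lambda\to Q_\beta$ be a homomorphism, and let $j<\beta$ with $H_j\subseteq W_\lambda$. We claim that $h(H_j)\subseteq H_j$.

Because of $\prec$, the image lies in a single level $j^*$. Because of $\mathsf{edge}$, we have $j^*\leq j$. By induction $h$ preserves each level $j'<j$, so $\mathsf{proj}$ gives $j^*>j'$. Hence $j^*=j$. Two consequences follow:
\begin{enumerate}[(R1)]
\item if $j$ is a successor, then $h$ is the identity on $H_j$;
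\item because of $\mathsf{next}$, $h$ maps $H_{j+1}\cap W_\lambda$ into $H_{j+1}$, preserving $\prec$.
\end{enumerate}

\smallskip\noindent
(3) \emph{The functor.} For a small structure $X$, let $\lambda(X)$ be the least $\lambda<\delta$ with $W_\lambda\not\to X$, or $\delta$ if there is none. Let $B(X)$ be the set of limit ordinals $0<\beta<\delta$ with $X\to Q_\beta$. Define $FX$ as the quotient of $W_{\lambda(X)}$, with the image relations, that identifies $w$ and $w'$ when $\pi_\beta(w)=\pi_\beta(w')$ for all $\beta\in B(X)$.

If $X\to Y$, then $\lambda(X)\leq\lambda(Y)$ and $B(Y)\subseteq B(X)$. The inclusion $W_{\lambda(X)}\subseteq W_{\lambda(Y)}$ therefore induces a homomorphism $FX\to FY$. This makes $F$ a functor, once we know that $FX$ is small.

\smallskip\noindent
(4) \emph{Growth.} Put $\nu:=|X|+\aleph_0$ and $b:=\sup B(X)$, which is not a successor ordinal. Let $U$ be the part of $W_{\lambda(X)}$ on levels at most $b$. An element $w$ of level $i>b$ is identified with $p_{ib}(w)$, so $U$ maps onto $FX$. It thus suffices to show $|U|\leq\nu$.

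Suppose not, so that $W_{\nu^+}\subseteq U$. For each $w\in W_{\nu^+}$, choose a homomorphism $h_w$ to $X$ from the initial segment of $W$ with last element $w$, and put $x_w:=h_w(w)$. For each $\beta\in B(X)$, choose $k_\beta:X\to Q_\beta$. Since $\nu^+$ is regular, either $W_{\nu^+}$ meets $\nu^+$ levels, or it has a final segment $V$, of order type $\nu^+$, inside one level $i$ with $0<i\leq b$. In each case we derive the contradiction $|X|\geq\nu^+$.

\emph{Case 1: $W_{\nu^+}$ meets $\nu^+$ levels.} Then it contains all levels $j<\nu^+$, and $\nu^+\leq b$. Pick $w_j\in H_{j+1}$ for each $j<\nu^+$. Given $j\neq j'$, take $\beta\in B(X)$ above both. By (R2), $k_\beta(x_{w_j})$ and $k_\beta(x_{w_{j'}})$ lie on different levels. So the $x_{w_j}$ are distinct.

\emph{Case 2: $V\subseteq H_i$ and $i$ is a successor.} Then $i<b$, so there is $\beta\in B(X)$ above $i$. Apply (R2) to $k_\beta h_w$ for all $w\in V$. It shows that the well--ordered set $k_\beta(X)\cap H_i$ has subsets of every order type below $\nu^+$. So its own order type is at least $\nu^+$.

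\emph{Case 3: $V\subseteq H_i$ and $i$ is a limit.} Given distinct $w,w'\in V$, take a successor $j<i$ with $p_{ij}(w)\neq p_{ij}(w')$, and $\beta\in B(X)$ above $j$. By (R1), both $\mathsf{proj}(k_\beta x_w,p_{ij}w)$ and $\mathsf{proj}(k_\beta x_{w'},p_{ij}w')$ hold in $Q_\beta$. An element has only one restriction to level $j$, so $x_w\neq x_{w'}$.

\smallskip\noindent
(5) \emph{Algebras.} Since $\beta\in B(Q_\beta)$, the map $\pi_\beta$ induces an algebra structure $FQ_\beta\to Q_\beta$. For any algebra $I$ we have $W_{\lambda(I)}\to FI\to I$, so $\lambda(I)=\delta$. If also $I\to Q_\beta$ for all $\beta$, then $FI\cong W$, since the $\pi_\beta$ are jointly injective. This contradicts Step (4).
\end{proof}

\subsection{The Signature}

\begin{thm}\label{thm:converse}
If $\delta$ is not Woodin, then there is a typed signature of rank $\omega$ with eight sorts that satisfies $\size{\Sigma(P)}\leq\size P$ for all $P\in\mathsf{Mon}_\omega$ and has no initial representation.
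\end{thm}

\begin{proof}
Let $S$ consist of the constants $o,v,\mathsf s,\mathsf t,e_1,\dots,e_4$. Write $\langle u_1,\dots,u_n\rangle$ for the context with one variable of each listed sort.

For a structure $K$ with relations $E_1,\dots,E_4$, define a functor $\hat K:\Set^{\hat S}\to\Set$ as follows. The set $\hat K(X)$ is generated by the elements of $K$ if $X_v\neq\emptyset$, and by the pairs in $E_k$ if $X_{e_k}\neq\emptyset$. Such a pair is identified with its first component if $X_v$ and $X_{\mathsf s}$ are nonempty, and with its second component if $X_v$ and $X_{\mathsf t}$ are nonempty. This is functorial in $X$ and in $K$.

Conversely, a monad $P$ on $\Set^{\hat S}$ defines a structure $\Gamma P$, functorially in $P$. Its underlying set is $P\langle v\rangle_o$. A pair $(x,y)$ lies in its $k$--th relation if some $z\in P\langle e_k\rangle_o$ becomes equal to $x$ in $P\langle v,e_k,\mathsf s\rangle_o$, and to $y$ in $P\langle v,e_k,\mathsf t\rangle_o$. Two facts follow from the definitions.
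\begin{itemize}
\item A natural transformation $\hat K\to P(-)_o$ restricts, at the context $\langle v\rangle$, to a homomorphism $K\to\Gamma P$.
\item Put $P_K(X)_o:=X_o+\hat K(X)$, and $P_K(X)_u:=X_u$ for $u\neq o$. As $\hat K$ ignores the sort $o$, this is a monad, and $\Gamma P_K\cong K$.
\end{itemize}

Take $F$ from Lem.~\ref{lem:endo}. Let $\Phi(P)$ be $\widehat{F\Gamma P}$ in sort $o$ and empty in the other sorts, and let $\Sigma:=\Sigma_\Phi$ as in Ex.~\ref{ex:free}. This signature has rank $\omega$. There are countably many finite contexts and $\size P$ is infinite, so
\[ \size{\Sigma(P)}\leq|F\Gamma P|+\aleph_0\leq\size P . \]

A representation on a monad $P$ over $\hat S$ amounts to a natural transformation $\widehat{F\Gamma P}\to P(-)_o$. So it makes $\Gamma P$ an $F$--algebra. Conversely, an algebra $FK\to K$ gives a transformation $\widehat{FK}\to\hat K\subseteq P_K(-)_o$, and so makes $P_K$ a representation.

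Suppose that $I$ is an initial representation. By Lem.~\ref{lem:basic} we may assume that it is basic. Then the $F$--algebra $\Gamma I$ has a homomorphism to $\Gamma P_K\cong K$ for every $F$--algebra $K$. This contradicts Lem.~\ref{lem:endo}.
\end{proof}

\begin{cor}\label{cor:woodin}
The following are equivalent.
\begin{enumerate}[(i)]
\item The size $\delta$ of the universe is a Woodin cardinal.
\item For every subexponential typed signature, every prevariety of representations has an initial object.
\item Every typed signature of rank $\omega$ with $\size{\Sigma(P)}\leq\size P$ for all $P\in\mathsf{Mon}_\omega$ has an initial representation.
\end{enumerate}
\end{cor}

\begin{proof}
Thm.~\ref{thm:growth} shows that (i) implies (ii). By Rem.~\ref{rem:subexp}, (ii) implies (iii). By Thm.~\ref{thm:converse}, (iii) implies (i).
\end{proof}

In particular, (ii) and (iii) are false when $\delta$ is the least inaccessible cardinal.

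\section{Future Work}

We have not obtained a necessary and sufficient condition that covers all signatures. By Ex.~\ref{ex:nofix}, the existence of a fixed point is not such a condition, and by Cor.~\ref{cor:woodin} any such condition must be sensitive to large cardinals.

We do not know whether Thm.~\ref{thm:fix} holds for all signatures that preserve injections. Intersections are used only once, in Step (2) of its proof. We have also left aside signatures of unbounded rank, for which the guarded monads $N^\flat$ need not exist.

\end{document}
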